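# The exact convergence exponent for the silhouette of binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grübel proved that the centred integrated silhouette of a random binary search tree converges in distribution in the uniform norm. We show that the Wasserstein distance to the limit is $n^{-\kappa}$ up to logarithmic factors, where $\kappa=0.25879\ldots$ is $\log 2$ times the fill-level constant. The pathwise error is polynomially larger. It has order $n^{-1/4}$, it converges after rescaling to a Brownian motion run on a random cascade clock, and its moments have a phase transition at order 3.

## 1. Introduction

Let $T_n$ be the binary search tree (BST) built from the first $n$ terms of an i.i.d. uniform sequence of keys. The *silhouette* $X_s(T)$ of a binary tree $T$ is the depth of its external node along the binary expansion of $s\in[0,1]$. Let $C_0$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with the supremum norm $\|\cdot\|$. With $e(t)=t$ and $H_n=\sum_{j\le n}1/j$, put
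$$Y(T)(t)=\int_0^tX_s(T)\,ds,\qquad F(T)=Y(T)-H_{|T|}\,e,\qquad F_n=F(T_n).$$

### Previous results

The main theorem of Grübel [6, Theorem 8] states that $Z_n=(F_n-F_n(1)e,\,F_n(1))$ converges in distribution, and characterizes the limit by a fixed point equation. The map $f\mapsto(f-f(1)e,f(1))$ is a Banach space isomorphism. So this convergence is equivalent to convergence in law of $F_n$ to a limit $F_\infty$, and all rates below hold equally for $Z_n$.

Grübel later proved almost sure limit theorems for search tree functionals, including forms of the silhouette [7, 8]. I do not claim almost sure convergence as new. To my knowledge, no convergence rate and no second-order limit theorem were known for $F_n$.

More is known for the ordinary path length, which is a different, real-valued functional. Fill and Janson [5] bounded its Wasserstein-2 rate between $c(\log n)/n$ and $2n^{-1/2}$. Its pathwise error is asymptotically normal (Neininger [11]), also conditionally (Grübel and Kabluchko [9]) and with convergence of all moments (Sulzbach [14]).

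### New results

Let $c_-=0.37336\ldots$ be the root in $(0,1)$ of $x(1+\log(2/x))=1$, and set
$$\kappa=c_-\log2=0.25879\ldots$$
The Wasserstein distance $d_W$ between the laws of two random elements of $C_0$ is the infimum of $E\|X-X'\|$ over all couplings. By Kantorovich–Rubinstein duality it equals $\sup|E\Phi(X)-E\Phi(X')|$ over all 1-Lipschitz $\Phi$. Restricting to $|\Phi|\le1$ gives the bounded Lipschitz distance $d_{BL}$, which metrizes convergence in distribution.

**Theorem 1 (rate in law).** There are constants $c,C>0$ such that for all large $n$,
$$c\,n^{-\kappa}(\log n)^{-2}\le d_{BL}(F_n,F_\infty)\le d_W(F_n,F_\infty)\le C\,n^{-\kappa}(\log n)^3 .$$

**Theorem 2 (pathwise error).** Let $F_\infty$ be the almost sure limit of $F_n$.

(a) For every $p\ge1$,
$$E\|F_\infty-F_n\|^p\asymp\begin{cases}n^{-p/4},&p<3,\\ n^{-3/4}\log n,&p=3,\\ n^{-1+2^{1-p}},&p>3.\end{cases}$$

(b) There is a random, strictly increasing $A\in C_0$, given explicitly by (19), with the following property. Almost surely, the conditional law of $n^{1/4}(F_\infty-F_n)$ given $T_1,\dots,T_n$ converges weakly on $C_0$ to the conditional law of $t\mapsto B(2A(t))$ given $A$. Here $B$ is an independent standard Brownian motion.

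Since $\kappa>1/4$, coupling $F_n$ with its own limit is suboptimal by a power of $n$. Theorem 1 determines the exponent exactly; I do not determine the power of the logarithm.

The main work is the upper bound in Theorem 1. It starts from Lindeberg's telescoping argument and Gaussian smoothing (see [1] for smoothing in function spaces). These tools alone stop at $n^{-1/4}$. The gain comes from a discrete integration by parts, obtained by growing a single subtree.

Throughout, $c$, $C$ and implied constants depend at most on fixed exponents such as $p$ and $q$.

## 2. Preliminaries

### Trees

Nodes are finite 0–1 words, $|u|$ is the length of $u$, and $\preceq$ is the prefix order. Write $\partial T$ for the set of external nodes, $\bar T=T\cup\partial T$, and $T+u=T\cup\{u\}$. Let $T^v$ be the subtree at $v$ and $N_v=|T^v|$. Put
$$\partial_vT=\{u\in\partial T:u\succeq v\},\qquad \ell_v=|\partial_vT|.$$
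Thus $\ell_v=N_v+1$ if $v\in\bar T$, and $\ell_v=0$ otherwise. Let $\mathcal G_m=\sigma(T_1,\dots,T_m)$. We use three standard facts (see [3, 4, 7]).

**(B1)** $T_{m+1}=T_m+U_m$, where $U_m$ is uniform on $\partial T_m$ given $\mathcal G_m$.

**(B2)** For $|T|=m$ we have $P(T_m=T)=\pi(T):=\prod_{v\in T}1/N_v(T)$. Hence, given $v\in\bar T_m$ and the part of $T_m$ outside the subtree at $v$, that subtree is a random BST of size $N_v$. The left subtree of $T_m$ has size uniform on $\{0,\dots,m-1\}$.

**(B3)** The keys stored in the subtree at $u$ are those in a random interval of length $L_u>0$, and $N_u(T_m)/m\to L_u$ a.s. The ratios $\theta_u=L_{u0}/L_u$ are i.i.d. uniform. The rescaled key sequences of the nodes at depth $k$ are independent copies of the original sequence, independent of $(\theta_v)_{|v|<k}$. Likewise, given the first $n$ keys, the rescaled sequences of the nodes of $\partial T_n$ are independent copies of the original sequence. Given $\mathcal G_n$, the spacings $(L_u)_{u\in\partial T_n}$ are uniform on the simplex.

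### Functions

Let $I_u$ be the dyadic interval of length $2^{-|u|}$ coded by $u$. Define the ramp $\rho_u$ and the tent $\Lambda_v$ by
$$\rho_u(t)=2^{|u|}\,\mathrm{Leb}(I_u\cap[0,t]),\qquad \Lambda_v=\rho_{v0}-\rho_v=\rho_v-\rho_{v1}.$$
Then $\rho_\varnothing=e$, and $\Lambda_v$ has support $I_v$ and height $1/2$.

Let $\hat f(v)$ be the increment of $f$ over $I_{v0}$ minus its increment over $I_{v1}$. The linear interpolation of $f\in C_0$ on the grid of mesh $2^{-K}$ is
$$P_Kf=f(1)e+\sum_{|v|<K}\hat f(v)\Lambda_v.$$
In particular $\|P_Kf\|\le\|f\|$, and
$$\|f\|\le|f(1)|+\sum_{k\ge0}\max_{|v|=k}|\hat f(v)|.\tag{1}$$
Note that $\hat\rho_u(v)=\pm1$ if $v\prec u$, and $\hat\rho_u(v)=0$ otherwise.

The silhouette counts the internal nodes on a path, and the intervals of the external nodes below $v$ partition $I_v$. Hence
$$Y(T)=\sum_{u\in T}2^{-|u|}\rho_u,\qquad \sum_{u\in\partial_vT}2^{-|u|}\rho_u=2^{-|v|}\rho_v\quad(v\in\bar T).\tag{2}$$
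So $(F_m)$ is a martingale, with increments
$$F_{m+1}-F_m=2^{-|U_m|}\rho_{U_m}-\frac{e}{m+1}.\tag{3}$$

### Profile sums

Put
$$S_q(T)=\sum_{u\in\partial T}2^{-q|u|},\qquad V=S_2,\qquad V_v(T)=\sum_{u\in\partial_vT}4^{-|u|},\qquad\beta(q)=1-2^{1-q}.$$
Adding $u$ decreases $S_q$ by $\beta(q)2^{-q|u|}$. So $S_q(T_m)/ES_q(T_m)$ is a martingale (Jabbour-Hattab [10]), and for $q\geq 1$,
$$ES_q(T_m)=\prod_{j=1}^m\Big(1-\frac{\beta(q)}j\Big)\asymp(m+1)^{-\beta(q)},\qquad E2^{-q|U_m|}\asymp(m+1)^{-1-\beta(q)}.\tag{4}$$
Finally, let $r=1-\log_2c_-=2.4213\ldots$. Then
$$\beta(r)=1-c_-=\kappa r,\qquad 2<r<\tfrac52,\qquad\beta(r)<\tfrac{r-1}2,\qquad\tfrac14<\kappa<\tfrac4{15}.\tag{5}$$

**Lemma 3.** $F_n$ converges in $C_0$, almost surely and in $L^2$, and $\|F_\infty\|$ has all moments. For $K\ge1$ and $m\le\infty$,
$$E\|F_m-P_KF_m\|\le CK2^{-K}.$$
For each $k$, the variables $2^{k+1}\hat F_\infty(w)$ with $|w|=k$ are independent and have densities bounded by $1/4$.

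*Proof.* Consider the Hilbert norm given by $\|f\|_*^2=f(1)^2+\sum_v2^{|v|/2}\hat f(v)^2$. By (1), $\|f\|\le C\|f\|_*$. Since $\|2^{-|u|}\rho_u\|_*^2\le C2^{-3|u|/2}$, (3) and (4) show that $(F_n)$ is an $L^2$-bounded martingale in this Hilbert space. This proves convergence.

Let $F^{(u)}$ be the corresponding limit for the subtree at $u$, and let $t_u$ be the left endpoint of $I_u$. Since $H_{N_u(T_m)}-H_m\to\log L_u$,
$$F_\infty(t)-F_\infty(t_u)=2^{-|u|}\big[(|u|+\log L_u)\rho_u(t)+F^{(u)}(\rho_u(t))\big],\qquad t\in I_u.\tag{6}$$
Therefore
$$2^{|w|+1}\hat F_\infty(w)=\log\frac{\theta_w}{1-\theta_w}+F^{(w0)}(1)-F^{(w1)}(1).$$
By (B3) these variables are i.i.d. on each level, and the three summands are independent. The first summand has the logistic density, which is at most $1/4$.

By [6, Theorem 3], $F_\infty(1)$ has exponentially decaying tails. So $\max_{|w|=k}|\hat F_\infty(w)|$ has $L^p$ norm at most $C(k+1)2^{-k}$. Now (1) gives the remaining claims for $m=\infty$. For finite $m$, apply Jensen's inequality to $F_m=E[F_\infty\mid\mathcal G_m]$. ∎

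**Lemma 4.** For $q>0$ and $m\geq 2$,
$$EV(T_m)^q\asymp\begin{cases}m^{-q/2},&q<3/2,\\ m^{-3/4}\log m,&q=3/2,\\ m^{-\beta(2q)},&q>3/2.\end{cases}$$

*Proof.* We use an elementary fact. Let $a,b>0$ and $y_m\ge0$, and suppose that for large $m$,
$$y_{m+1}\le\Big(1-\frac a{m+1}\Big)y_m+Cm^{-1-b}.\tag{7}$$
Then $y_m=O(m^{-\min(a,b)})$ if $a\ne b$, and $y_m=O(m^{-a}\log m)$ if $a=b$. If $a=b$ and the reverse inequality holds with a positive constant, then $y_m\ge cm^{-a}\log m$ for large $m$. Both statements follow on dividing by $\prod_{a<j\le m+1}(1-a/j)\asymp m^{-a}$ and summing.

*Upper bounds.* For $q\le1$ use (4) and Jensen's inequality. Let $q>1$. We have $V(T_{m+1})=V(T_m)(1-x)$, where $x=4^{-|U_m|}/(2V(T_m))\le1/2$ has conditional mean $1/(2(m+1))$. On $[0,1/2]$,
$$(1-x)^q\le1-(q-\varepsilon)x+C_{\varepsilon}x^q$$
for every $\varepsilon>0$, and also for $\varepsilon=0$ if $q\le2$. By (4), $y_m=EV(T_m)^q$ satisfies (7) with $a=(q-\varepsilon)/2$ and $b=\beta(2q)$. The function $\beta(2q)-q/2$ is strictly concave and vanishes at $q=1$ and $q=3/2$. Taking $\varepsilon=0$ for $q\le 2$, and $\varepsilon$ small for $q>2$, gives all the upper bounds.

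*Lower bounds for $q\neq3/2$.* For $q>3/2$, use $V^q\ge S_{2q}$. For $q<3/2$, note that $\sqrt m\,V(T_m)$ is bounded in $L^{5/4}$ and has mean bounded below. It therefore exceeds a positive constant with probability bounded below.

*Lower bound for $q=3/2$.* Now write $x=2^{-|U_m|}$. In one step $S_{5/2}$ decreases by $\beta(5/2)x^{5/2}$, and $V^{1/4}$ decreases by at least $x^2V^{-3/4}/8$. The product of these two quantities is at most $x^3$, because $V\ge x^2$. So $y_m=E[S_{5/2}V^{1/4}](T_m)$ satisfies (7) with $a=\beta(5/2)+1/8>3/4$ and $b=3/4$. Thus $y_m\le Cm^{-3/4}$.

Hölder's inequality for the measure $E\sum_{u\in\partial T_m}$ gives
$$ES_3\le\big(E[S_4V^{-1/2}]\big)^{1/3}\big(E[S_{5/2}V^{1/4}]\big)^{2/3}.$$
Hence $E[S_4V^{-1/2}](T_m)\ge cm^{-3/4}$. Using $(1-y)^{3/2}\ge1-\frac32y+\frac38y^2$, we obtain
$$EV(T_{m+1})^{3/2}\ge\Big(1-\frac{3/4}{m+1}\Big)EV(T_m)^{3/2}+cm^{-7/4}.$$
This is the reverse of (7) with $a=b=3/4$. ∎

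## 3. Growing one subtree

For $z\in\bar T$, a *step at $z$* adds a uniformly chosen node of $\partial_zT$. Let $p_z^j(T,T^*)$ be the transition probability for $j$ such steps, and put
$$\omega_z^j(T)=\prod_{a\prec z}\frac{N_a(T)}{N_a(T)+j}.$$

**Lemma 5.** If $N_z(T^*)\ge j\ge1$, then
$$\sum_T\pi(T)\,\omega_z^j(T)\,p_z^j(T,T^*)=\pi(T^*).$$
All $T$ that contribute to the sum agree with $T^*$ outside the subtree at $z$, and share the same values of $N_z$ and $\omega_z^j$.

*Proof.* The second assertion is clear. For these $T$, the product formula in (B2) gives $\pi(T)\omega_z^j(T)=\pi(T^z)\,\pi(T^*)/\pi((T^*)^z)$. By (B1), summing $\pi(T^z)p_z^j(T,T^*)$ over them gives $\pi((T^*)^z)$. ∎

Our first application shows that a symmetric shift in the direction $e$ changes the law of $F_m$ by much less than the size of the shift.

**Lemma 6.** Let $K\ge1$ and suppose $|\Psi(f)-\Psi(f')|\le\|P_K(f-f')\|$ for all $f,f'\in C_0$. There are absolute constants $C,m_0$ such that for $m\ge m_0$ and $s>0$,
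$$\big|E[\Psi(F_m+se)+\Psi(F_m-se)-2\Psi(F_m)]\big|\le C\big(s^{4/3}+Ks^{1/2}m^{-1/4}+m^{-1}\big).$$

*Proof.* The left side is at most $2s$, so assume $1/m\le s\le1$. Put $g(f)=\Psi(f+se)-\Psi(f)$. Then $|g|\le s$, and $g$ is 2-Lipschitz for the seminorm $\|P_K\cdot\|$. We must compare $Eg(F_m-se)$ with $Eg(F_m)$.

Let $j=\lfloor sm\rfloor$ and $k=\lfloor\frac23\log_2(1/s)\rfloor$. Define the *greedy path* $\varnothing=z_0,z_1,\dots,z_k=z$ in $T_m$ by always moving to the child with more external nodes below it, going left in case of a tie. Then $\ell_{z_i}\ge(m+1)2^{-i}\ge m^{1/3}$, so these nodes are internal if $m_0$ is large. Let $T'$ be obtained from $T_m$ by $j$ steps at $z$. We make three comparisons.

*(i) $F(T')$ is close to $F_m-se$.* Condition on $z_0,\dots,z_i$ and their subtree sizes, with $\ell_{z_i}=\ell$. By (B2), the conditional mean of $\ell_{z_i}/(2\ell_{z_{i+1}})$ is
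$$\frac1{\ell-1}\sum_{a=1}^{\ell-1}\frac{\ell}{2\max(a,\ell-a)}.$$
As $\ell\to\infty$ this tends to $\log2<2^{-1/2}$. So for large $m_0$,
$$E[2^{-k}/\ell_z]\le2^{-k/2}/(m+1).$$
By (2), each of the $j$ steps adds to $Y$ a function whose norm has conditional mean at most $2^{-k}/\ell_z(T_m)$. Hence $E\|Y(T')-Y(T_m)\|\le s2^{-k/2}\le Cs^{4/3}$. Also $H_{m+j}-H_m=s+O(s^2+1/m)$. Therefore
$$E\|F(T')-(F_m-se)\|\le C(s^{4/3}+1/m).$$

*(ii) $T'$ is close in law to $T_{m+j}$.* Steps at $z$ preserve the greedy path. Moreover, whether a tree has greedy endpoint $z$ depends only on $N_z$ and on the part of the tree outside the subtree at $z$. So for each $T^*$ in the support of $T'$, with greedy endpoint $z$, the possible values of $T_m$ are exactly the trees contributing in Lemma 5. This gives $\pi(T^*)=\omega_z^j\,P(T'=T^*)$ with $\omega_z^j\le1$. The total variation distance between the laws of $T'$ and $T_{m+j}$ is therefore
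$$E[1-\omega_z^j(T_m)]\le j\,E\sum_{i<k}\frac1{N_{z_i}}\le Cs2^k\le Cs^{1/3}.$$
Since $|g|\le s$, we get $|Eg(F(T'))-Eg(F_{m+j})|\le Cs^{4/3}$.

*(iii) $F_{m+j}$ is close to $F_m$.* For each level $i$, the vector $(\hat F_l(v))_{|v|=i}$ is a martingale in $l$. By (3) and (4), its increment at time $l$ has mean squared Euclidean norm at most $Cl^{-3/2}$. The same holds for $F_l(1)$. By (1),
$$E\|P_K(F_{m+j}-F_m)\|\le C(K+1)(jm^{-3/2})^{1/2}\le CKs^{1/2}m^{-1/4}.$$
Combining (i)–(iii) proves the lemma. ∎

## 4. Proof of Theorem 1

### The upper bound

Fix a large $n$ and a 1-Lipschitz $\Phi_0:C_0\to\mathbb R$. Put
$$K=\lceil\kappa\log_2n\rceil,\qquad\delta=2^{-K}\asymp n^{-\kappa},\qquad\sigma=n^{-1/5}\ge\delta.$$
We show that $|E\Phi_0(F_\infty)-E\Phi_0(F_n)|\le CK^3\delta$.

**Step 1: smoothing.** Let $\gamma$ and $(\gamma_v)_{|v|<K}$ be independent standard normal variables. Define
$$\Phi_1(f)=E\Phi_0\Big(P_Kf+\delta\sum_{|v|<K}\gamma_v\Lambda_v\Big),\qquad\Phi(f)=E\Phi_1(f+\sigma\gamma e).$$
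By (1), $E\|\sum_v\gamma_v\Lambda_v\|\le CK^{3/2}$. With Lemma 3 this gives $|E\Phi_1(F_m)-E\Phi_0(F_m)|\le CK^{3/2}\delta$ for all $m\le\infty$.

Apply Lemma 6 to $\Phi_1$ with $s=\sigma|\gamma|$, and average over $\gamma$. For $m\ge n$, (5) gives
$$|E\Phi(F_m)-E\Phi_1(F_m)|\le C\big(n^{-4/15}+Kn^{-7/20}+n^{-1}\big)\le C\delta.$$
This bound passes to $m=\infty$. It remains to prove
$$|E\Phi(F_\infty)-E\Phi(F_n)|\le CK^3\delta.\tag{8}$$

We record bounds on the directional derivatives $D_h\Phi$. We have $\Phi(f)=E\Phi_0(P_Kf+G)$, where $G=\sigma\gamma e+\delta\sum_v\gamma_v\Lambda_v$ is a nondegenerate Gaussian vector in the finite-dimensional space $P_KC_0$. So $\Phi$ is smooth. By Rademacher's theorem, the restriction of $\Phi_0$ to this space a.s. has a derivative $\lambda$ at $P_Kf+G$, and $|\lambda(h)|\le\|h\|$. Put
$$\Gamma(h)=\frac{h(1)\gamma}\sigma+\frac1\delta\sum_{|v|<K}\hat h(v)\gamma_v,\qquad [h]^2=E\Gamma(h)^2.$$
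Then $[e]=1/\sigma$, and $[\rho_u]\le\sqrt{K+1}/\delta$ for every $u$. We have $D_h\Phi=E\lambda(P_Kh)$, and differentiating the Gaussian density gives
$$D_{h'}D_h\Phi=E[\lambda(P_Kh)\Gamma(h')],\qquad D_{h'}^2D_h\Phi=E\big[\lambda(P_Kh)(\Gamma(h')^2-[h']^2)\big].$$
Consequently, at every point,
$$|D_h\Phi|\le\|h\|,\qquad|D_{h'}D_h\Phi|\le\|h\|\,[h'],\qquad|D_{h'}^2D_h\Phi|\le2\|h\|\,[h']^2.\tag{9}$$
Tents on one level do not overlap, so $\sum_{|v|=k}|\lambda(\Lambda_v)|=\lambda(\sum_{|v|=k}\pm\Lambda_v)\le1/2$. Thus for $k<K$,
$$\sum_{|v|=k}\max_{|z|\le K}|D_{\rho_z}D_{\Lambda_v}\Phi|\le\tfrac12E\max_{|z|\le K}|\Gamma(\rho_z)|\le CK/\delta.\tag{10}$$

**Step 2: telescoping in time.** Let $\Delta=F_{m+1}-F_m$ and $y=2^{-|U_m|}+1/(m+1)$. Then $\|\Delta\|\le y$ and $[\Delta]\le C\sqrt K\,y/\delta$. By (9), the remainder after the second-order Taylor expansion of $\Phi(F_m+\Delta)$ at $F_m$ is at most
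$$CK\delta\min\{(y/\delta)^2,(y/\delta)^3\}\le CK\delta^{1-r}y^r.$$
By (4) and (5), $Ey^r\le Cm^{-1-\kappa r}$. So the expected remainders for $m\ge n$ sum to $O(K\delta)$.

The first-order terms have mean zero. By (2) and (3),
$$E[D_\Delta^2\Phi(F_m)\mid\mathcal G_m]=\frac{Q(T_m)}{m+1}-\frac{D_e^2\Phi(F_m)}{(m+1)^2},\qquad Q(T)=\sum_{u\in\partial T}4^{-|u|}D_{\rho_u}^2\Phi(F(T)).$$
The terms containing $D_e^2\Phi$ sum to $O(1/(n\sigma))=O(\delta)$. Since $|Q|\le C\sqrt K\,V/\delta$, the terms with $m\ge n^2$ contribute $O(\sqrt K/(n\delta))=O(\delta)$. Therefore
$$E\Phi(F_\infty)-E\Phi(F_n)=\frac12\sum_{m=n}^{n^2-1}\frac{EQ(T_m)}{m+1}+O(K\delta).\tag{11}$$

**Step 3: telescoping along the tree.** Put $g_v=D_{\Lambda_v}\Phi$, which vanishes for $|v|\ge K$. If $w$ is a child of $v$, then $\rho_w-\rho_v=\pm\Lambda_v$, so
$$D_{\rho_w}^2\Phi-D_{\rho_v}^2\Phi=\pm(D_{\rho_v}+D_{\rho_w})g_v.$$
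Summing along the path to each external node gives
$$Q=V\,D_e^2\Phi+\sum_{|v|<K}\ \sum_{w\in\{v0,v1\}}\ \sum_{z\in\{v,w\}}\pm V_w\,D_{\rho_z}g_v.\tag{12}$$
Here the signs are deterministic and all derivatives are evaluated at $F(T)$. The first term contributes $O(n^{-1/2}/\sigma)=O(\delta)$ to (11).

Let $b_v=\delta2^{-|v|}\ge\delta^2$, and split
$$V_w=\min(V_w,\delta^2)+\psi_w+(V_w-b_v)^+,\qquad\psi_w=(\min(V_w,b_v)-\delta^2)^+.$$
We call these the small, middle and large parts. By (10), the small parts contribute $O(K^2\delta)$ to (12), and hence $O(K^3\delta)$ to (11).

**Step 4: the large parts.** Define
$$R_v=\frac{V_v}\delta\min\Big(1,\frac{V_v}{b_v}\Big).$$
We claim that
$$\sum_{|v|<K}ER_v(T_m)\le CK\delta\,(n/m)^{\kappa r}.\tag{13}$$
Since $0<r-2<1$,
$$R_v\le\frac{V_v}{\delta}\Big(\frac{V_v}{b_v}\Big)^{r-2}=\delta^{1-r}2^{-r|v|}\big(4^{|v|}V_v\big)^{r-1}.$$
Given $v\in\bar T_m$ and $N_v=N$, the variable $4^{|v|}V_v$ is distributed as $V(T_N)$. By Lemma 4, (4) and (5),
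$$EV(T_N)^{r-1}\le C(N+1)^{-(r-1)/2}\le C\,ES_r(T_N).$$
Hence $ER_v(T_m)\le C\delta^{1-r}E\sum_{u\in\partial_vT_m}2^{-r|u|}$. Summing over one level gives at most $C\delta^{1-r}m^{-\kappa r}$, which proves (13).

By (9) and $V_w\le V_v$, we have $(V_w-b_v)^+|D_{\rho_z}g_v|\le C\sqrt K\,R_v$. By (13), the large parts contribute $O(K^{3/2}\delta)$ to (11).

**Step 5: integration by parts for the middle parts.** Fix a triple $(v,w,z)$ from (12). Write $\psi=\psi_w$ and $g(T)=g_v(F(T))$, so that $|g|\le1$. Put
$$\Theta=\min(V_v,b_v)\,\mathbf 1\{V_v>\delta^2\}.$$
Directly from the definitions,
$$2^{|v|}\Theta\le2^{|v|}\Theta\,V_v/\delta^2\le R_v.\tag{14}$$

We also have
$$\psi(T)\le\Theta(T),\qquad\max_{u\in\partial_zT}\psi(T+u)\le\Theta(T),\qquad\sum_{u\in\partial_zT}|\psi(T+u)-\psi(T)|\le\Theta(T).\tag{15}$$
The first two bounds hold because $V_w(T)$ and $V_w(T+u)$ are at most $V_v(T)$. For the third, if $v\notin T$ the sum has at most one term, and the first two bounds suffice. If $v\in T$, only $u\in\partial_wT$ contribute, and adding such a $u$ decreases $V_w$ by $4^{-|u|}/2\le V_w/2$. So the sum vanishes unless $\delta^2<V_w<2b_v$, and in that case it is at most $V_w/2\le\Theta$.

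Let $\alpha_m=E[(N_z\psi g)(T_m)]$. In the following displays $T=T_m$. Lemma 5 with $j=1$, together with $N_z(T+u)=\ell_z(T)$, gives
$$\alpha_{m+1}=E\Big[\omega_z^1(T)\sum_{u\in\partial_zT}(\psi g)(T+u)\Big],$$
where the integrand is zero if $z\notin\bar T$. In that case $\psi(T)=0$ as well, so
$$\alpha_m=E\Big[\sum_{u\in\partial_zT}(\psi g)(T)\Big]-E[(\psi g)(T)].$$
For $z\in\bar T$ we have $0\le1-\omega_z^1\le K/\ell_z$. Subtracting and using (15), we get
$$\alpha_{m+1}-\alpha_m=E\Big[\psi(T)\sum_{u\in\partial_zT}\big(g(T+u)-g(T)\big)\Big]+O(K\,E\Theta).\tag{16}$$

Now $F(T+u)=F(T)+2^{-|u|}\rho_u-e/(m+1)$. By (9),
$$g(T+u)-g(T)=2^{-|u|}D_{\rho_u}g_v(F(T))+O\Big(\frac{K4^{-|u|}}{\delta^2}+\frac1{m\sigma}\Big).$$
By (2), for $z\in\bar T$ the main terms sum over $u\in\partial_zT$ to exactly $2^{-|z|}D_{\rho_z}g_v(F(T))$. Insert this into (16), multiply by $2^{|z|}\le2^{|v|+1}$, and use (14). The result is
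$$E[\psi\,D_{\rho_z}g_v]=2^{|z|}(\alpha_{m+1}-\alpha_m)+O\Big(K\,ER_v+\frac{2^{|v|}E[V_v\ell_v]}{m\sigma}\Big),\tag{17}$$
with all expectations taken at $T_m$.

We divide (17) by $m+1$, sum over $n\le m<n^2$, take absolute values, and sum over the triples $(v,w,z)$. There are three contributions.

* By (13), the terms $K\,ER_v$ give $O(K^2\delta)$.
* By (B2) and (4), $E[V_v\ell_v]\le C4^{-|v|}m^{1/2}$. So the last terms give $O(Kn^{-1/2}/\sigma)=O(Kn^{-3/10})=O(\delta)$.
* For the main terms, summation by parts gives
$$\sum_{m=n}^{n^2-1}\frac{\alpha_{m+1}-\alpha_m}{m+1}=\frac{\alpha_{n^2}}{n^2}-\frac{\alpha_n}{n+1}+\sum_{m=n+1}^{n^2-1}\frac{\alpha_m}{m(m+1)}.$$
By (14) and (15), $2^{|z|}|\alpha_m|\le2m\,ER_v(T_m)$. So by (13) these terms give $O(K\delta)$.

The middle parts therefore contribute $O(K^2\delta)$ to (11). This proves (8), and with it the upper bound.

### The lower bound

Let $h_n$ be the minimal depth of an external node of $T_n$. Roberts [13, Theorem 2] proved that
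$$\frac{h_n-c_-\log n}{\log\log n}\to\frac3{2r\log2}=0.89\ldots\quad\text{in probability}.$$
(His constants $\alpha$ and $\beta$ are our $r\log2$ and $\kappa r$.) So $P(h_n\le k)\to1$ for $k=\lceil c_-\log n+\log\log n\rceil$.

Choose $j$ with $k+2\le2^j<2(k+2)$, and put $\varepsilon=2^{-k-j-1}$. Then $\varepsilon\ge cn^{-\kappa}(\log n)^{-2}$. Define
$$\Psi(f)=\min\Big\{\varepsilon,\ \min_{|v|=k}\ \max_{w\succeq v,\ |w|=k+j}|\hat f(w)|\Big\}.$$
This function is 4-Lipschitz and takes values in $[0,\varepsilon]$.

If $h_n\le k$, then $F_n$ is affine on some $I_v$ with $|v|=k$, and so $\Psi(F_n)=0$. Hence $E\Psi(F_n)=o(\varepsilon)$.

By Lemma 3, the events $\{|\hat F_\infty(w)|\le\varepsilon\}$ with $|w|=k+j$ are independent, and each has probability at most $1/2$. Hence
$$P(\Psi(F_\infty)<\varepsilon)\le2^k\,2^{-2^j}\le\tfrac14.$$
So $E\Psi(F_\infty)\ge3\varepsilon/4$, and $d_{BL}(F_n,F_\infty)\ge\varepsilon/8$ for large $n$. ∎

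## 5. Proof of Theorem 2

**A representation of the error.** For $u\in\partial T_n$, the function $F_n$ has slope $|u|-H_n$ on $I_u$. So (6) gives
$$F_\infty-F_n=\sum_{u\in\partial T_n}2^{-|u|}\big[F^{(u)}\circ\rho_u+(\log L_u+H_n)\rho_u\big].$$
Let $\tau_n$ be an independent Gamma$(n+1)$ variable. By (B3), given $\mathcal G_n$ the variables $\tau_nL_u$ are i.i.d. standard exponential, and independent of the $F^{(u)}$. With $\gamma_E$ denoting Euler's constant, put
$$\Xi_u=F^{(u)}+(\log(\tau_nL_u)+\gamma_E)\,e.$$
Given $\mathcal G_n$, the $\Xi_u$ are i.i.d. and centred, their law does not depend on $n$ or $T_n$, and $\|\Xi_u\|$ has all moments. By [6, Section 4], $\operatorname{Var}F_\infty(1)=2-\pi^2/6$. The logarithm of a standard exponential variable has variance $\pi^2/6$, so $\operatorname{Var}\Xi_u(1)=2$.

Since $E\log\tau_n=H_n-\gamma_E$, identity (2) yields
$$F_\infty-F_n=J_n-(\log\tau_n-E\log\tau_n)\,e,\qquad J_n=\sum_{u\in\partial T_n}2^{-|u|}\,\Xi_u\circ\rho_u.\tag{18}$$
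The term involving $\tau_n$ is independent of $\mathcal G_n$ and is $O(n^{-1/2})$ in every $L^p$.

**Proof of (a).** Order $\partial T_n$ from left to right. Then $\|J_n\|$ is at most the largest absolute partial sum of the variables $2^{-|u|}\Xi_u(1)$, plus $(\sum_u4^{-|u|}\|\Xi_u\|^2)^{1/2}$. For $p\ge2$, the inequalities of Doob, Marcinkiewicz–Zygmund and Minkowski give
$$E[\|J_n\|^p\mid\mathcal G_n]\le C\,V(T_n)^{p/2}.$$
By Jensen's inequality this also holds for $1\le p<2$.

Conversely, $E[J_n(1)^2\mid\mathcal G_n]=2V(T_n)$. Together with the bound for $p=4$, Hölder's inequality gives $E[|J_n(1)|\mid\mathcal G_n]\ge cV(T_n)^{1/2}$. Hence
$$E\|J_n\|^p\asymp EV(T_n)^{p/2}\qquad(p\ge1).$$
Lemma 4 with $q=p/2$ gives the three stated orders. In particular $J_n$ has $L^p$ norm at least $cn^{-1/4}$, so the other term in (18) is negligible.

**Proof of (b).** We first construct the clock $A$. By (4), $EV(T_n)=4^{-n}\binom{2n}n\sim(\pi n)^{-1/2}$. By Lemma 4 the martingale $V(T_n)/EV(T_n)$ is bounded in $L^{5/4}$. So $\sqrt n\,V(T_n)$ converges a.s. to some $M\in L^{5/4}$ with $EM=\pi^{-1/2}$. This is a multiple of a profile martingale limit studied in [3, 10]. Let $M^{(u)}$ be the corresponding limit for the subtree at $u$.

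Put $A_n=\sqrt n\sum_{u\in\partial T_n}4^{-|u|}\rho_u$. For fixed $u$ and large $n$, the increment of $A_n$ over $I_u$ is $\sqrt n\,4^{-|u|}V(T_n^u)$. By (B3), $A_n$ therefore converges a.s. at all dyadic points to the function $A$ with $A(0)=0$ and
$$A(t_u+2^{-|u|})-A(t_u)=4^{-|u|}L_u^{-1/2}M^{(u)}.\tag{19}$$

In particular $M=\frac14\big(\theta_\varnothing^{-1/2}M^{(0)}+(1-\theta_\varnothing)^{-1/2}M^{(1)}\big)$, so $P(M=0)=P(M=0)^2$. Since $EM>0$, all increments in (19) are a.s. positive.

The sum of their $5/4$-th powers over $|u|=k$ has mean
$$\big(2\cdot4^{-5/4}\cdot\tfrac83\big)^kEM^{5/4}=\big(2\sqrt2/3\big)^kEM^{5/4}.$$
This is summable in $k$, so the largest increment on level $k$ tends to zero a.s. Thus $A$ extends to a continuous, strictly increasing function. By monotonicity, $A_n\to A$ uniformly.

Fix a realization of the tree sequence for which these statements hold and every word eventually lies in $T_n$. All laws below are conditional on $\mathcal G_n$. For $u\in\partial T_n$ put $a_u=n^{1/4}2^{-|u|}$. Then $a_u^2$ is the increment of $A_n$ over $I_u$, so
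$$\sum_ua_u^2\to M,\qquad\max_ua_u\to0,\qquad\sum_ua_u^4\to0.$$

Let $B_n$ be the polygonal process on $[0,1]$ with vertices $\big(A_n(t)/A_n(1),\,n^{1/4}J_n(t)\big)$, where $t$ runs through the endpoints of the intervals $I_u$, $u\in\partial T_n$. Its increments $a_u\Xi_u(1)$ are independent and centred, have variances $2a_u^2$, and satisfy Lyapunov's condition. By Prokhorov's invariance principle for triangular arrays [12], $B_n$ converges in law to $\sqrt{2M}\,B$.

Finally,
$$\big\|n^{1/4}J_n-B_n\circ(A_n/A_n(1))\big\|\le2\max_ua_u\|\Xi_u\|,$$
and the right side has fourth moment at most $C\sum_ua_u^4\to0$. So $n^{1/4}J_n$ converges in law to $\sqrt{2M}\,B(A(\cdot)/M)$, which has the law of $B(2A(\cdot))$. By (18), the same holds for $n^{1/4}(F_\infty-F_n)$. ∎

## References

1. A. D. Barbour, N. Ross and G. Zheng, Stein's method, smoothing and functional approximation, arXiv:2106.01564.
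2. J. Barral, X. Jin and B. Mandelbrot, Convergence of complex multiplicative cascades, *Ann. Appl. Probab.* 20 (2010); arXiv:0812.4557. Limits of the type in Theorem 2(b), called Brownian motion in multifractal time, appear there as fluctuation limits of cascades.
3. B. Chauvin, T. Klein, J.-F. Marckert and A. Rouault, Martingales and profile of binary search trees, *Electron. J. Probab.* 10 (2005), 420–435.
4. L. Devroye, A note on the height of binary search trees, *J. ACM* 33 (1986), 489–498.
5. J. A. Fill and S. Janson, Quicksort asymptotics, *J. Algorithms* 44 (2002); arXiv:math/0105248.
6. R. Grübel, On the silhouette of binary search trees, *Ann. Appl. Probab.* 19 (2009), 1781–1802.
7. R. Grübel, Search trees: metric aspects and strong limit theorems, *Ann. Appl. Probab.* 24 (2014), 1269–1297.
8. R. Grübel, Persisting randomness in randomly growing discrete structures: graphs and search trees, *Discrete Math. Theor. Comput. Sci.* 18:1 (2015), #1.
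9. R. Grübel and Z. Kabluchko, A functional central limit theorem for branching random walks, almost sure weak convergence and applications to random trees, *Ann. Appl. Probab.* 26 (2016); arXiv:1410.0469.
10. J. Jabbour-Hattab, Martingales and large deviations for binary search trees, *Random Structures Algorithms* 19 (2001), 112–127.
11. R. Neininger, Refined Quicksort asymptotics, *Random Structures Algorithms* 46 (2015), 346–361.
12. Yu. V. Prokhorov, Convergence of random processes and limit theorems in probability theory, *Theory Probab. Appl.* 1 (1956), 157–214.
13. M. I. Roberts, Almost sure asymptotics for the random binary search tree, *Proc. AofA'10*, DMTCS (2010); arXiv:1002.3896.
14. H. Sulzbach, On martingale tail sums for the path length in random trees, *Random Structures Algorithms* 50 (2017); arXiv:1412.3508.
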